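\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lie}{\pounds}
\newcommand{\se}{\mathsf e}
\newcommand{\Kf}{K^\flat}

\title{Two Virasoro Algebras for Warped AdS$_3$\\ in Arbitrary Higher Derivative Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The warped AdS$_3$/CFT$_2$ correspondence assigns two central charges to the warped vacua of topologically massive gravity (TMG) and new massive gravity (NMG). On the known phase spaces containing the warped black holes, only one of them comes from an algebra of diffeomorphisms. The other is fitted to the entropy or inferred from the anomaly. We derive both, in every covariant three-dimensional metric theory, with or without a gravitational Chern-Simons term, and for spacelike, timelike and null warping. On locally warped solutions, the symplectic current of any such theory is that of two flat $SL(2,\mathbb R)$ connections, up to a local covariant boundary term. This gives a nonlinear phase space with finite, integrable Virasoro $\times$ Virasoro charges. For spacelike warping we prove that no other admissible local boundary term changes either central charge, and that the Cardy formula equals the black hole entropy. In TMG and NMG the central charges are the conjectured ones. The analysis is classical and does not include massive gravitons.
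\end{abstract}

\section{Introduction}

Much of our understanding of black hole entropy rests on a computation in three dimensions. The surface charges of AdS$_3$ form two Virasoro algebras \cite{BH}, and the Cardy formula with their central charges gives the entropy of the BTZ black hole \cite{Strominger}. The agreement is significant because the central charges are computed without reference to the entropy.

Topologically massive gravity (TMG) \cite{DJT} and new massive gravity (NMG) \cite{BHT} also have warped AdS$_3$ vacua and warped black holes \cite{Clement}. From the black hole thermodynamics, Anninos, Li, Padi, Song and Strominger \cite{ALPSS} conjectured that the spacelike warped vacuum of TMG is dual to a CFT with
\begin{equation}\label{cTMG}
c_R=\frac{(5\nu^2+3)\ell}{G\nu(\nu^2+3)},\qquad c_L=\frac{4\nu\ell}{G(\nu^2+3)} .
\end{equation}
Chen, Zhang, Zhang and Zhong \cite{CZZZ} used the first laws at the two horizons to propose the same correspondence in NMG (see also \cite{KimSon}), with
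\begin{equation}\label{cNMG}
c_R=c_L=\frac{24}{Gm\beta^2\sqrt{2(21-4\beta^2)}} .
\end{equation}
They confirmed $c_R$ by an asymptotic symmetry group (ASG) analysis, and there inferred $c_L$ from the absence of a gravitational anomaly.

The second Virasoro algebra has remained the weak point of these proposals. The standard boundary conditions give one Virasoro algebra and a $u(1)$ current algebra \cite{CD,BC,HMT}, the symmetry of a warped CFT \cite{DHH}. That result has been extended to NMG \cite{DG}, to general higher derivative theories \cite{DDNZ} and to the quadratic ensemble \cite{ACDS}, and it has an $SL(2,\mathbb R)\times U(1)$ Chern-Simons description \cite{lower}. Blagojevi\'c and Cvetkovi\'c \cite{BC} built a second Virasoro algebra from the current by a twisted Sugawara construction. Its central charge contains a free parameter, which they fixed by matching the entropy. On the self-dual quotient $c_L$ does arise from an ASG, but there $c_R$ is absent \cite{CN}.

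The closest earlier work is that of Comp\`ere, Guica and Rodriguez \cite{CGR}. For two truncations of type IIB supergravity they wrote the warped solutions in terms of an auxiliary AdS$_3$ metric and a Killing vector. They showed that the symplectic form agrees with that of Einstein gravity up to a boundary term, and so obtained two Virasoro algebras. We take this strategy from them. Their theories have two derivatives and no gravitational anomaly, so their result does not cover TMG or NMG.

In this paper we establish three statements.
\begin{enumerate}
\item[(I)] In every covariant metric theory, with any number of derivatives and any gravitational Chern-Simons coupling, the symplectic current on locally warped solutions is that of two flat connections, up to a local boundary term. The same holds with tensor matter and moduli.
\item[(II)] With this boundary term, an explicit family of exact solutions with two free functions carries two commuting Virasoro algebras. Their central charges are given by (\ref{c}), which reduces to (\ref{cTMG}) and (\ref{cNMG}).
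\item[(III)] For spacelike warping, every local boundary term that makes the symplectic current vanish at infinity and gives two Virasoro algebras on this family gives the same two central charges.
\end{enumerate}
By (III), the boundary term does not hide a free parameter like the Sugawara twist. The entropy is used nowhere in (I)--(III), and its agreement with the Cardy formula is a consequence.

Section~\ref{s2} introduces the theories and their warped vacua. Section~\ref{s3} proves (I), and Section~\ref{s4} proves (II) and (III). Sections~\ref{s5} and \ref{s6} treat the spacelike and null warped black holes. Section~\ref{s7} discusses what remains open. Appendix~\ref{sa} evaluates two Chern-Simons forms.

\section{Charges and warped vacua in higher derivative gravity}\label{s2}

\subsection{Action and charges}

We consider the Lagrangian three-form
\begin{equation}\label{L}
\mathbf L=F\,\epsilon_g+\frac{\Delta}{96\pi}\CS(\Gamma),\qquad
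\CS(A)=\tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big).
\end{equation}
Here $\epsilon_g$ is the volume form and $\Gamma$ is the Christoffel connection. The scalar $F$ is any function of the metric, the volume form, the curvature and finitely many of its covariant derivatives, smooth near the vacuum. In the conventions of \cite{CZZZ},
\begin{align}
\text{TMG:}\quad&16\pi GF=R+\frac2{\ell^2},&&\Delta=-\frac3{G\mu},\\
\text{NMG:}\quad&16\pi GF=R-2\lambda-\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big),&&\Delta=0 .
\end{align}
On shell $\delta\mathbf L=d\Theta$, where
\begin{equation}
\Theta=\Theta_{\rm cov}-\frac{\Delta}{96\pi}\tr(\Gamma\wedge\delta\Gamma)
\end{equation}
and $\Theta_{\rm cov}$ is covariant \cite{IW,Tachikawa}. The symplectic current is $\omega=\delta\Theta$, meaning $\omega(\delta_1,\delta_2)=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)$. The charge of a vector field $\xi$ is defined by
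\begin{equation}\label{charge}
\omega(\delta,\Lie_\xi)=dk_\xi(\delta),\qquad \delta H_\xi=\oint_\infty k_\xi(\delta),
\end{equation}
with $k_\xi$ a linear differential operator in $\xi$.

We use Wald's algebraic Poincar\'e lemma \cite{Wald}. Suppose that a $p$-form, $p=1$ or $2$, is a linear differential operator in $\xi$ and is closed for every $\xi$. Then it is $d$ of a $(p-1)$-form of the same kind. The coefficients of the latter are built tensorially from those of the former, using any chosen covariant derivative and its curvature. In particular $\oint k_\xi$ is determined by $\omega$.

The action fixes the current only up to a boundary term,
\begin{equation}\label{amb}
\omega\to\omega+dW,\qquad k_\xi(\delta)\to k_\xi(\delta)+W(\delta,\Lie_\xi),
\end{equation}
where $W$ is a one-form, bilinear and antisymmetric in the variations. The shift $\Theta\to\Theta+dY$ gives $W=\delta Y$. The current of the Barnich-Brandt-Comp\`ere formalism \cite{BBC} also differs from $\omega$ by a boundary term. Charges of exact Killing vectors do not depend on $W$.

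\subsection{Warped vacua}

Choose a basis of $sl(2,\mathbb R)$ with $[E_0,E_\pm]=\pm2E_\pm$ and $[E_+,E_-]=E_0$. Normalize the invariant form by
\begin{equation}
\langle E_0,E_0\rangle=1,\qquad\langle E_+,E_-\rangle=\tfrac12,\qquad \tr(\ad X_1\,\ad X_2)=8\langle X_1,X_2\rangle .
\end{equation}
For $h\in SL(2,\mathbb R)$ let $\theta=h^{-1}dh$. We use $\theta$ to identify tangent vectors with Lie algebra elements. The metric $\hat g=\langle\theta,\theta\rangle$ is AdS$_3$ of unit radius, with volume form $\hat\epsilon(X_1,X_2,X_3)=\frac12\langle X_1,[X_2,X_3]\rangle$.

Let $n=E_++\sigma E_-$, so that $\langle n,n\rangle=\sigma$. Let $K$ be the left-invariant vector field with $\theta(K)=n$, and put $\Kf=\langle n,\theta\rangle$. The warped metrics are
\begin{equation}\label{g}
g=a\big(\hat g+b\,\Kf\otimes\Kf\big),\qquad a>0,\quad b\neq0,\quad w\equiv1+\sigma b>0 .
\end{equation}
They are spacelike, null or timelike warped for $\sigma=1,0,-1$. We orient spacetime by $\hat\epsilon$, so $\epsilon_g=a^{3/2}\sqrt w\,\hat\epsilon$. The other orientation is covered by reversing the parity-odd couplings. We assume that (\ref{g}) solves the field equations, and write $F_0$ for the constant value of $F$ on it.

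The Ricci tensor is \cite{BSW}
\begin{equation}\label{Ric}
R_{\mu\nu}=\frac{2(w-2)}a\,g_{\mu\nu}-4bw\,\Kf_\mu\Kf_\nu .
\end{equation}
Thus $g$ determines $\hat g$ and $\pm K$ locally. The Killing vectors of $g$ are the linear combinations of $K$ and the right-invariant fields.

A metric is \emph{locally warped} if it is locally the pullback of (\ref{g}) by an orientation-preserving diffeomorphism. Every such metric is a solution, and a variation within this class is locally a Lie derivative $\Lie_\xi$.

We call a tensor \emph{invariant} if its components in the frame $\theta$ are constant and annihilated by the action of $\ad n$. Every tensor built covariantly from $g$ is invariant. We call a form \emph{local} if it is a finite sum of invariant tensors contracted with covariant derivatives of its arguments, which are $\xi$ or the variations $(\delta\hat g,\delta K)$.

For $\sigma\ne0$, a local form that is even in $K$ is an ordinary covariant expression in $g$ and $\delta g$. Indeed, the invariant tensors are polynomials in $\hat g^{\pm1}$, $\hat\epsilon$ and $K$; equation (\ref{Ric}) expresses $K\otimes K$ through the curvature; and
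\[
\sigma K^\mu\delta K^\nu=K^\mu\Kf_\rho\,\delta(K^\rho K^\nu)+\tfrac12K^\mu K^\nu\delta\hat g(K,K).
\]
For $\sigma=0$ a local form may involve $\delta K$ itself, $\Kf$ being a square root of the traceless Ricci tensor up to a constant factor.

\section{Symplectic structure of locally warped solutions}\label{s3}

A locally warped spacetime has two flat affine connections, $\cA_L$ and $\cA_R$. The left-invariant vector fields are parallel for the first, and the right-invariant ones for the second. Their connection forms in the frame $\theta$ are $0$ and $\ad\theta$. They differ from the Levi-Civita connection of $\hat g$ by $\mp\frac12\ad\theta$, which is $\hat\epsilon$ with one index raised, up to sign. So they are globally defined, and $\delta\cA_{L,R}$ are local. Like $\Gamma$, they are written in a coordinate frame unless stated otherwise.

Define
\begin{equation}\label{c}
\boxed{\;c_{R,L}=-6\pi a^{3/2}\sqrt w\,F_0+\frac\Delta2\Big[(w-1)^2\pm1\Big]\;}
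\end{equation}
with the upper sign for $c_R$. For unwarped AdS$_3$ this is the known relation between the central charges, the on-shell Lagrangian and the anomaly \cite{KL}. At this stage it only defines two numbers.

\medskip\noindent\textbf{Statement I.} \emph{There is a local one-form $Y$, linear in the variation, such that on locally warped solutions}
\begin{equation}\label{main}
\omega-d\delta Y=\hat\omega\equiv\frac1{48\pi}\Big[c_L\,\tr(\delta_1\cA_L\wedge\delta_2\cA_L)-c_R\,\tr(\delta_1\cA_R\wedge\delta_2\cA_R)\Big].
\end{equation}

The next two subsections prove this.

\subsection{Comparison of the Lagrangians}

The current $\hat\omega$ comes from
\begin{equation}
\hat{\mathbf L}=\frac{c_R\CS(\cA_R)-c_L\CS(\cA_L)}{96\pi},\qquad
\hat\Theta=\frac{c_L\tr(\cA_L\wedge\delta\cA_L)-c_R\tr(\cA_R\wedge\delta\cA_R)}{96\pi}.
\end{equation}
Flatness gives $\delta\hat{\mathbf L}=d\hat\Theta$. For a flat connection $A$ and a tensor $C$, direct expansion gives
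\begin{align}
\CS(A+C)-\CS(A)&=\mathcal T(C)-d\,\tr(A\wedge C),\label{id1}\\
\tr\big((A+C)\wedge\delta(A+C)\big)-\tr(A\wedge\delta A)&=\tr\big(C\wedge(2\delta A+\delta C)\big)+\delta\,\tr(A\wedge C),\label{id2}
\end{align}
where $\mathcal T(C)=\tr(C\wedge D_AC+\frac23C\wedge C\wedge C)$ is covariant. We take $A=\cA_L$, and for $C$ either $C_g=\Gamma-\cA_L$ or $C_R=\cA_R-\cA_L$. Appendix~\ref{sa} shows that
\begin{equation}\label{T}
\mathcal T(C_g)=-8\big[1+(w-1)^2\big]\hat\epsilon,\qquad\mathcal T(C_R)=-16\,\hat\epsilon .
\end{equation}
Since $c_R-c_L=\Delta$, it follows that
\begin{equation}\label{LL}
\mathbf L-\hat{\mathbf L}=\Big[a^{3/2}\sqrt wF_0-\frac{\Delta}{12\pi}\big(1+(w-1)^2\big)+\frac{c_R}{6\pi}\Big]\hat\epsilon+d\mathcal B,
\end{equation}
with $\mathcal B=\frac1{96\pi}\tr\big(\cA_L\wedge(c_RC_R-\Delta C_g)\big)$. The square bracket vanishes by (\ref{c}).

In the same way (\ref{id2}) gives $\Theta-\hat\Theta=\Xi+\delta\mathcal B$, with the local two-form
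\begin{equation}
\Xi=\Theta_{\rm cov}+\frac1{96\pi}\tr\Big(c_RC_R\wedge(\delta\cA_L+\delta\cA_R)-\Delta\,C_g\wedge(\delta\cA_L+\delta\Gamma)\Big).
\end{equation}
Varying (\ref{LL}) and comparing, we find
\begin{equation}
d\Xi=0,\qquad\omega-\hat\omega=\delta\Xi .
\end{equation}
It remains to show that $\Xi=dY$ with $Y$ local.

\subsection{The boundary term}\label{s32}

The form $\Xi(\Lie_\xi)$ is closed for every $\xi$. By Wald's lemma $\Xi(\Lie_\xi)=dQ(\xi)$, with $Q$ local in $\xi$. This is not yet enough, because $\xi$ is not a local function of $\delta g=\Lie_\xi g$. We first make $Q$ vanish on Killing vectors, and then show that it depends only on the variation.

If $\xi$ is Killing, then $\Xi(\Lie_\xi)=0$ and $Q(\xi)$ is closed. Let $\xi$ be right-invariant, and put $\eta=\theta(\xi)$, so that $d\eta=-[\theta,\eta]$. All derivatives of $\xi$ are then algebraic in $\eta$. Hence $Q(\xi)=\langle\eta,M\theta\rangle$, with a constant matrix $M$ commuting with $\ad n$. Using $d\theta(X_1,X_2)=-[X_1,X_2]$,
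\begin{equation}
0=dQ(X_1,X_2)=\big\langle\eta,\;[MX_1,X_2]+[X_1,MX_2]-M[X_1,X_2]\big\rangle .
\end{equation}
As $\eta$ is arbitrary at a point, $M$ is a derivation of $sl(2,\mathbb R)$, and therefore inner. The centralizer of $n$ is $\mathbb Rn$, so $M=\kappa_0\,\ad n$ for a constant $\kappa_0$. Then $Q(\xi)=-\kappa_0\,d(\Kf(\xi))$.

We now replace $Q(\xi)$ by $Q(\xi)+\kappa_0\,d(\Kf(\xi))$ for all $\xi$. This does not change $dQ$, and the new $Q$ vanishes on right-invariant fields. For the last Killing vector, $Q(K)=\langle p,\theta\rangle$ with $p$ constant. Such a form is closed only if $p$ is orthogonal to all commutators, so $p=0$. Thus $Q$ vanishes on all Killing vectors.

Next let $\xi$ be arbitrary and $\delta=\Lie_\xi$. For each flat connection define the endomorphism $\Lambda X=\nabla_\xi X-\Lie_\xi X$. Flatness implies
\begin{equation}\label{DL}
\Lie_\xi\cA_{L,R}=D\Lambda_{L,R}.
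\end{equation}
The torsion of $\nabla^L$ is minus the Lie algebra bracket, and $\hat g$ and $K$ are $\nabla^L$-parallel. Therefore
\begin{equation}\label{jets}
\nabla^L\xi=\Lambda_L+\ad\theta(\xi),\qquad
\delta\hat g=\hat g(\Lambda_L\cdot,\cdot)+\hat g(\cdot,\Lambda_L\cdot),\qquad
\delta K=-\Lambda_LK .
\end{equation}
The last two equations say that, for some vector $y$,
\begin{equation}\label{y}
\Lambda_L=\tfrac12\hat g^{-1}\delta\hat g+\ad y,\qquad[n,y]=\delta K+\tfrac12\hat g^{-1}\delta\hat g\,K .
\end{equation}
By (\ref{DL})--(\ref{y}), every derivative of $\xi$ is a combination of $\xi$, $y$ and derivatives of $\delta\hat g$, with invariant coefficients. Identifying one-forms with vectors through $\hat g$, we get
\begin{equation}
Q(\xi)=Y_0(\delta\hat g)+B_1\theta(\xi)+B_2\,y ,
\end{equation}
where $Y_0$ is local and the constant matrices $B_1,B_2$ commute with $\ad n$.

Right-invariant fields have $\delta\hat g=0$ and $y=0$, so $B_1=0$. The field $K$ has $\delta\hat g=0$ and $y=-n$, so $B_2n=0$. The matrix $\ad n$ has three distinct eigenvalues if $\sigma\neq0$, and is a single Jordan block if $\sigma=0$. In either case, a matrix commuting with it is a polynomial in it. The condition $B_2n=0$ removes the constant term, leaving $B_2=(\kappa_1+\kappa_2\,\ad n)\,\ad n$. By (\ref{y}),
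\begin{equation}\label{Y}
Q(\xi)=Y(\delta)\equiv Y_0(\delta\hat g)+(\kappa_1+\kappa_2\,\ad n)\big(\delta K+\tfrac12\hat g^{-1}\delta\hat g\,K\big).
\end{equation}
The right-hand side is local in the variation and makes no reference to $\xi$. Every variation is locally a Lie derivative, so $\Xi=dY$ holds for all of them. This proves Statement~I. Since $\Xi$ is even in $K$, we may replace $Y$ by its even part.

\subsection{Matter and moduli}

Let $F$ also depend on tensor matter fields, which are invariant tensors in the vacuum. The proof above used only covariance and the invariance of the background, so it applies unchanged, except that $Y$ need not be even in $K$.

Suppose further that the vacua form a smooth connected family, with fixed $\sigma$ and a parameter $s$ that is constant on spacetime but may be varied. Use $c_{R,L}(s_0)$ in $\hat{\mathbf L}$. The square bracket in (\ref{LL}) is then $[c_R(s_0)-c_R(s)]/6\pi$. Varying $s$ at fixed $\hat g$ and $K$ gives
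\begin{equation}
d\,\Xi(\partial_s)=-\frac{c_R'(s)}{6\pi}\,\hat\epsilon .
\end{equation}
But $\Xi(\partial_s)$ is an invariant two-form. It is therefore a multiple $q(s)$ of $d\Kf=-2\,i_K\hat\epsilon$, and is closed. Hence $c_{R,L}$ do not depend on $s$, and Statement~I holds after adding $q(s)\,\delta s\,\Kf$ to $Y$.

For example, the spacelike vacua of the S-dual dipole truncation in \cite{CGR} are labelled by a scalar $U$. They have $a=\ell^2e^{4U}$, $w=e^{-4U}$ and $F_0=-e^{-4U}/(4\pi G\ell^2)$. Equation (\ref{c}) gives $c_R=c_L=3\ell/2G$, as required by the equivalence with Einstein gravity found there.

\section{CFT from ASG}\label{s4}

\subsection{Phase space}

Let $u=\tau-\phi$ and $v=\tau+\phi$, with $\phi\sim\phi+2\pi$. Take smooth $2\pi$-periodic functions $f(u)>0$ and $\cL_R(v)$, and set
\begin{equation}\label{LLdef}
\cL_L(u)=\frac{\sigma-\frac14f'^2+\frac12ff''}{f^2}.
\end{equation}
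The phase space consists of the metrics (\ref{g}) with
\begin{align}
\hat g&=d\rho^2-\big(e^\rho du-e^{-\rho}\cL_Rdv\big)\big(e^\rho dv-e^{-\rho}\cL_Ldu\big),\label{ps1}\\
\Kf&=\tfrac12f'd\rho+\tfrac12f\big(e^{2\rho}dv-\cL_Ldu\big)-\tfrac12\big(\cL_Lf-\tfrac12f''\big)\big(du-e^{-2\rho}\cL_Rdv\big),\label{ps2}
\end{align}
in the region of large $\rho$. Here $\hat g$ is the Ba\~nados metric \cite{Banados}, and deforming it by a Killing vector is the construction of \cite{CGR}. The leading term $\frac14abf(u)^2e^{4\rho}dv^2$ of $g$ fluctuates, which the boundary conditions of \cite{CD,ACDS} do not allow for nonconstant $f$.

To see that these metrics are locally warped, introduce the flat connections
\begin{equation}
A_R=(e^\rho E_-+e^{-\rho}\cL_RE_+)dv+\tfrac12E_0d\rho,\qquad
A_L=(e^\rho E_++e^{-\rho}\cL_LE_-)du-\tfrac12E_0d\rho .
\end{equation}
For functions $\varepsilon(v)$ and $\varepsilon(u)$ respectively, define
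\begin{align}
\lambda_R[\varepsilon]&=e^\rho\varepsilon E_--\tfrac12\varepsilon'E_0+e^{-\rho}(\cL_R\varepsilon-\tfrac12\varepsilon'')E_+,\nonumber\\
\lambda_L[\varepsilon]&=e^\rho\varepsilon E_++\tfrac12\varepsilon'E_0+e^{-\rho}(\cL_L\varepsilon-\tfrac12\varepsilon'')E_- .
\end{align}
The commutation relations give
\begin{equation}\label{Dlam}
D\lambda_R=e^{-\rho}(\cD_R\varepsilon)E_+dv,\qquad D\lambda_L=e^{-\rho}(\cD_L\varepsilon)E_-du,\qquad
\cD\varepsilon\equiv\varepsilon\cL'+2\varepsilon'\cL-\tfrac12\varepsilon'''.
\end{equation}
The solutions of $\cD\varepsilon=0$ form a three-dimensional space, so they give all the parallel sections.

Put $N=\lambda_L[f]$. Equation (\ref{LLdef}) states that $\langle N,N\rangle=\sigma$, and its derivative is $f\,\cD_Lf=0$. So $N$ is parallel. On the universal cover write $A_{R,L}=G_{R,L}^{-1}dG_{R,L}$, with $G_L$ chosen so that $G_LNG_L^{-1}=n$. For $h=G_RG_L^{-1}$,
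\begin{equation}
\theta=G_L\,\se\,G_L^{-1},\qquad\se=A_R-A_L .
\end{equation}
Then $\langle\se,\se\rangle$ is (\ref{ps1}), $\langle N,\se\rangle$ is (\ref{ps2}), and $\hat\epsilon=(e^{2\rho}-e^{-2\rho}\cL_L\cL_R)\,d\tau\wedge d\rho\wedge d\phi$. Hence all these metrics are exact solutions.

Define vector fields by $\se(\xi_R[\varepsilon])=\lambda_R[\varepsilon]$ and $\se(\xi_L[\varepsilon])=-\lambda_L[\varepsilon]$. At large $\rho$,
\begin{equation}
\xi_R=\varepsilon\partial_v-\tfrac12\varepsilon'\partial_\rho+O(e^{-2\rho}),\qquad
\xi_L=\varepsilon\partial_u-\tfrac12\varepsilon'\partial_\rho+O(e^{-2\rho}).
\end{equation}
For $\xi=\xi_R+\xi_L$ we have $\Lie_\xi h=G_R(\lambda_R-\lambda_L)G_L^{-1}$. This is the variation produced by $\delta G_{R,L}=G_{R,L}\lambda_{R,L}$, under which $\delta A=D\lambda$ and $\delta N=[N,\lambda_L]$. So these diffeomorphisms preserve the phase space exactly, and act by
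\begin{equation}\label{act}
\xi_R:\ \ \delta\cL_R=\cD_R\varepsilon;\qquad\qquad
\xi_L:\ \ \delta f=\varepsilon f'-\varepsilon'f,\quad\delta\cL_L=\cD_L\varepsilon .
\end{equation}

\subsection{The two Virasoro algebras}

\noindent\textbf{Statement II.} \emph{On this phase space all components of $\omega-d\delta Y$ vanish as $\rho\to\infty$. The charges of $\xi_{R,L}$ are finite, conserved and integrable. They form two commuting Virasoro algebras with the central charges (\ref{c}).}
\medskip

By Statement~I we may use $\hat\omega$. From (\ref{DL}) and $D\delta\cA=0$,
\begin{equation}\label{khat}
k_\xi=\frac1{48\pi}\Big[c_R\,\tr(\Lambda_R\,\delta\cA_R)-c_L\,\tr(\Lambda_L\,\delta\cA_L)\Big].
\end{equation}
We evaluate this in the frame $\se$, where the two connection forms are $\ad A_{R,L}$. The frame depends on the fields, so we put $\Sigma=\delta\se\,\se^{-1}$. We write $\Sigma_\xi$ for its value on the variation (\ref{act}). The frame components of the tensors in (\ref{khat}) are
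\begin{equation}\label{frame}
\delta\cA_{R,L}=\ad\delta A_{R,L}+D\Sigma,\qquad\Lambda_{R,L}=\ad\lambda_{R,L}+\Sigma_\xi .
\end{equation}
The first follows by varying $\cA=\se^{-1}(\ad A)\se+\se^{-1}d\se$. The second follows from $\Lie_\xi\theta=\theta\circ\Lambda_L$ and $\Lambda_R=\Lambda_L+\ad\se(\xi)$.

We have $\Sigma,\Sigma_\xi=O(e^{-2\rho})$, while $A,\lambda=O(e^\rho)$ and $\delta A,D\lambda=O(e^{-\rho})$. Also $A_\rho$ is constant. So the $u$ and $v$ components of $\delta\cA$ are $O(e^{-\rho})$, and its $\rho$ component is $O(e^{-2\rho})$. Therefore
\begin{equation}
\hat\omega_{uv}=O(e^{-2\rho}),\qquad\hat\omega_{\rho u},\ \hat\omega_{\rho v}=O(e^{-3\rho}).
\end{equation}
Using $\tr(\ad\lambda\,D\Sigma)=d\,\tr(\ad\lambda\,\Sigma)-\tr(\ad D\lambda\;\Sigma)$, the same estimates give
\begin{equation}
\tr(\Lambda\,\delta\cA)=8\langle\lambda,\delta A\rangle+d\,\tr(\ad\lambda\,\Sigma)+O(e^{-3\rho}).
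\end{equation}
The first term is $4\varepsilon\,\delta\cL_Rdv$ in the right sector and $4\varepsilon\,\delta\cL_Ldu$ in the left sector. On a circle of constant $\tau$ and $\rho$ the exact term integrates to zero, and $dv=-du=d\phi$. Hence
\begin{equation}\label{H}
H_{R}[\varepsilon]=\frac{c_{R}}{12\pi}\int_0^{2\pi}\varepsilon\,\cL_{R}\,d\phi,\qquad
H_{L}[\varepsilon]=\frac{c_{L}}{12\pi}\int_0^{2\pi}\varepsilon\,\cL_{L}\,d\phi .
\end{equation}
These are finite and independent of $\tau$.

The bracket is $\{H[\varepsilon_1],H[\varepsilon_2]\}=\delta_{\varepsilon_2}H[\varepsilon_1]$. By (\ref{act}) it vanishes between the two sectors. Within a sector it equals $H[\varepsilon_1\varepsilon_2'-\varepsilon_2\varepsilon_1']-\frac c{24\pi}\int\varepsilon_1\varepsilon_2'''d\phi$. For $L_j^R=H_R[e^{ijv}]$ and $L_j^L=H_L[e^{iju}]$ this reads
\begin{equation}\label{Vir}
i\{L^{R,L}_j,L^{R,L}_l\}=(j-l)L^{R,L}_{j+l}+\frac{c_{R,L}}{12}\,j^3\delta_{j+l,0},\qquad\{L^R_j,L^L_l\}=0,
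\end{equation}
which proves Statement~II.

\subsection{Uniqueness of the central charges}

The left Virasoro algebra contains no $sl(2,\mathbb R)$ of local isometries. One might therefore suspect that $c_L$ can be changed by choosing another boundary term. We show that it cannot.

\medskip\noindent\textbf{Statement III.} \emph{Let $\sigma=1$. Let $\omega'$ differ from $\omega$ by any local boundary term (\ref{amb}), not necessarily $\delta$-exact. Suppose that on the phase space}
\begin{enumerate}
\item[(i)] \emph{all components of $\omega'$ in the coordinates $(\rho,u,v)$ vanish as $\rho\to\infty$;}
\item[(ii)] \emph{the charges of $\xi_{R,L}$ are finite and integrable, and obey (\ref{Vir}) with some constants $c'_{R,L}$.}
\end{enumerate}
\emph{Then $c'_R=c_R$ and $c'_L=c_L$. Moreover the zero modes agree with (\ref{H}) whenever $f$ and $\cL_R>0$ are constant.}
\medskip

By Statement~I, $\omega'=\hat\omega+dW$ with $W$ local. By (i) and Statement~II, $dW\to0$. We work on the connected family of backgrounds with constant $\cL_L=1/f^2$ and constant $\cL_R>0$, and begin with the left sector. Let $\delta_j$ be the variation generated by $\xi_L[e^{iju}]$.

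On these backgrounds $\xi_L[1]=\partial_u$ is Killing, so $W$ does not affect the variation of its charge. Thus $L_0'^L-L_0^L$ is a constant $z$ along the family. Subtracting the two algebras gives, for integer $j$,
\begin{equation}\label{poly}
i\lim_{\rho\to\infty}\oint W(\delta_{-j},\delta_j)=2jz+\frac{c_L'-c_L}{12}\,j^3 .
\end{equation}

The background is independent of $u$ and $v$, and rational in $e^\rho$. The vector $\xi_L[e^{iju}]$ is $e^{iju}$ times a polynomial in $j$ with coefficients rational in $e^\rho$. Since $W$ is local, the components $W_\rho,W_u,W_v$ of $W(\delta_{-j},\delta_j)$ are independent of $u$ and $v$, and are polynomials in $j$ with coefficients rational in $e^\rho$. On the universal cover the same expressions hold for every complex $j$.

The condition $dW\to0$ says that $\partial_\rho W_u$ and $\partial_\rho W_v$ tend to zero for each integer $j$. By interpolation this holds for each coefficient of the polynomials. A rational function of $e^\rho$ whose $\rho$-derivative tends to zero has a finite limit. So $W_u$ and $W_v$ have finite limits for all complex $j$. The left-hand side of (\ref{poly}) is the polynomial $2\pi i\lim(W_v-W_u)$, and in this form (\ref{poly}) holds for all complex $j$.

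Now set $j=2i\sqrt{\cL_L}$. Then $\cD_Le^{\pm iju}=0$, so by (\ref{Dlam}) both vectors $\xi_L[e^{\pm iju}]$ are left-invariant. They are not isometries of $g$. However, the variations they generate are left-invariant, and by locality so is $W(\delta_{-j},\delta_j)$. It therefore has the form
\begin{equation}
W(\delta_{-j},\delta_j)=\langle p,\theta\rangle=\langle\lambda_L[\varepsilon_p],\se\rangle,
\end{equation}
where $p$ is constant and $\lambda_L[\varepsilon_p]=G_L^{-1}pG_L$. Its $v$ component is $\frac12\varepsilon_pe^{2\rho}+O(e^{-2\rho})$. This has a finite limit only if $\varepsilon_p=0$. Hence $W(\delta_{-j},\delta_j)=0$ at this value of $j$, and (\ref{poly}) becomes
\begin{equation}
2z-\tfrac13(c'_L-c_L)\,\cL_L=0 .
\end{equation}
This holds for every $\cL_L>0$, so $c_L'=c_L$ and $z=0$.

In the right sector the argument is the same up to the choice of $j$. At $j=2i\sqrt{\cL_R}$ the vectors $\xi_R[e^{\pm ijv}]$ are right-invariant, hence Killing, so $W$ vanishes at once. This gives $c'_R=c_R$ and equality of the right zero modes, and proves Statement~III.

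\section{Spacelike warped black hole}\label{s5}

\subsection{Black hole solution}

Take $\sigma=1$ and constants $\cL_{R,L}=\pi^2T_{R,L}^2$, with $T_{R,L}>0$ and $f=1/\pi T_L$. In terms of $x=\cosh\big(2\rho-\ln(\pi^2T_LT_R)\big)$ the metric is
\begin{equation}\label{bh}
g=a\Big[w\pi^2(T_Ldu-xT_Rdv)^2-\pi^2T_R^2(x^2-1)dv^2+\frac{dx^2}{4(x^2-1)}\Big].
\end{equation}
After completing a square, the black hole metric used in \cite{CZZZ} is
\begin{equation}
ds^2=(1-\beta^2)\Big[dt-\Big(\Omega+\frac r{1-\beta^2}\Big)d\varphi\Big]^2-\frac{\beta^2(r^2-r_0^2)}{1-\beta^2}d\varphi^2+\frac{dr^2}{\gamma^2(r^2-r_0^2)} .
\end{equation}
For $\Omega,r_0>0$ the two metrics and their periodic identifications agree under
\begin{gather}
a=\frac4{\gamma^2},\qquad w=\frac1{\beta^2},\qquad x=\frac r{r_0},\qquad u=\frac t\Omega-\varphi,\qquad v=\varphi,\nonumber\\
T_L=\frac{\beta\gamma\sqrt{1-\beta^2}\,\Omega}{2\pi},\qquad T_R=\frac{\beta\gamma r_0}{2\pi\sqrt{1-\beta^2}} .\label{dict}
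\end{gather}
So both the fast- and the slow-rotating black holes lie in the phase space. We keep the labels $L,R$ fixed, whereas \cite{CZZZ} exchanges them in the slow-rotating case.

The time coordinate is $\tau=t/2\Omega$. This state-dependent rescaling is familiar from the quadratic ensemble \cite{DHH,ACDS}. It accounts for the scale $R_J=2\Omega$ that the thermodynamic method of \cite{CZZZ} assigns to the dual CFT.

\subsection{Entropy}

The zero modes are $L_0^{R,L}=\frac{\pi^2}6c_{R,L}T_{R,L}^2$. The outer horizon $x=1$ is generated by
\[
\chi=\frac1{\pi T_L}\partial_u+\frac1{\pi T_R}\partial_v .
\]
Near it $g(\chi,\chi)\simeq-2a(x-1)$, and the squared proper distance is $a(x-1)/2$. The surface gravity is therefore $\kappa=2$.

The first law states that $\delta H_\chi=\frac\kappa{2\pi}\delta S$, where $S$ is the Wald entropy \cite{IW} plus the Chern-Simons contribution \cite{Tachikawa}. The boundary term does not enter, because $\chi$ is Killing. Thus
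\begin{equation}
\delta S=\frac{\delta L_0^L}{T_L}+\frac{\delta L_0^R}{T_R}=\frac{\pi^2}3\big(c_L\delta T_L+c_R\delta T_R\big).
\end{equation}
Multiplying both temperatures by a constant leaves the local geometry (\ref{bh}) unchanged and multiplies the period by that constant. Since $S$ is the integral of a translation-invariant density around the horizon, it is homogeneous of degree one in the temperatures. The integration constant vanishes, and in every theory (\ref{L})
\begin{equation}\label{Cardy}
S=\frac{\pi^2}3\big(c_LT_L+c_RT_R\big).
\end{equation}
For positive central charges this is $2\pi\sqrt{c_LL_0^L/6}+2\pi\sqrt{c_RL_0^R/6}$.

\subsection{TMG and NMG}

In TMG with $\mu=-3\nu/\ell$ the vacuum has
\[
a=\frac{4\ell^2}{\nu^2+3},\qquad w=\frac{4\nu^2}{\nu^2+3},\qquad\Delta=\frac\ell{G\nu},\qquad F_0=-\frac1{4\pi G\ell^2}.
\]
Equation (\ref{c}) gives
\begin{equation}
c_{R,L}=\frac{\ell\,\big[48\nu^2+9(\nu^2-1)^2\pm(\nu^2+3)^2\big]}{2G\nu(\nu^2+3)^2}.
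\end{equation}
The square bracket is $2(5\nu^2+3)(\nu^2+3)$ for the upper sign and $8\nu^2(\nu^2+3)$ for the lower one. These are the values (\ref{cTMG}).

In NMG the trace of the field equations is $R_{\mu\nu}R^{\mu\nu}-\frac38R^2=m^2(6\lambda-R)$, so $16\pi GF_0=2R-8\lambda$. The vacuum has \cite{CZZZ}
\[
\gamma^2=\frac{8m^2\beta^2}{21-4\beta^2},\qquad R=-\frac{4m^2(4\beta^2-1)}{21-4\beta^2},\qquad\lambda=\frac{m^2(21-72\beta^2+16\beta^4)}{(21-4\beta^2)^2}.
\]
Hence $16\pi GF_0=-128m^2\beta^2/(21-4\beta^2)^2$. With $a^{3/2}\sqrt w=8/(\beta\gamma^3)$ we obtain
\begin{equation}
c_R=c_L=\frac{384\,m^2\beta}{G\gamma^3(21-4\beta^2)^2}=\frac{24}{Gm\beta^2\sqrt{2(21-4\beta^2)}},
\end{equation}
which is (\ref{cNMG}).

The mass and angular momentum give a further check. Since $\partial_t=\partial_u/\Omega$ and $\partial_\varphi=\partial_v-\partial_u$, we have $\delta M=\delta L_0^L/\Omega$ and $J=L_0^L-L_0^R$. Therefore
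\begin{equation}
M=\frac{c_L\beta^2\gamma^2(1-\beta^2)\Omega}{12},\qquad
J=\frac{\beta^2\gamma^2}{24}\Big[c_L(1-\beta^2)\Omega^2-\frac{c_Rr_0^2}{1-\beta^2}\Big].
\end{equation}
In both theories these agree with the values computed from the superpotential in \cite{CZZZ}.

\section{Null warped black hole}\label{s6}

Take $\sigma=0$, $a=\ell^2$, $b=1$, $f=2$ and $\cL_R=\alpha^2$, so that $\cL_L=0$. With $r=\ell e^{2\rho}$, $u=2t/\ell-\varphi$ and $v=\varphi$, the metric becomes
\begin{equation}
ds^2=\frac{\ell^2dr^2}{4r^2}-2r\,dt\,d\varphi+(r^2+\ell r+\ell^2\alpha^2)d\varphi^2 .
\end{equation}
This is the null warped black hole of \cite{ALPSS}. Since $w=1$, the central charges are $c_{R,L}=-6\pi\ell^3F_0\pm\Delta/2$.

In TMG the solution requires $\nu=1$. In NMG it requires $m^2=17/2\ell^2$ and $\lambda=-35/34\ell^2$, so that $16\pi GF_0=-64/17\ell^2$. We find
\begin{equation}
\text{TMG:}\quad c_R=\frac{2\ell}G,\quad c_L=\frac\ell G;\qquad\qquad
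\text{NMG:}\quad c_R=c_L=\frac{24\ell}{17G}.
\end{equation}
The single central charge obtained in \cite{CZZZ}, called left-moving there, is our $c_R$. The angular momentum $J=-c_R\alpha^2/6$ and the Cardy entropy $\pi c_R\alpha/3$ agree with the values in that paper.

The other algebra cannot be seen in the thermodynamics, because its zero mode vanishes on all these black holes. It nevertheless acts nontrivially, by $\delta f=-2\varepsilon'$, and Statement~II gives its central charge.

\section{Conclusion and discussion}\label{s7}

Every warped vacuum of a theory of the form (\ref{L}) has a phase space on which diffeomorphisms generate two commuting Virasoro algebras. Their central charges are (\ref{c}), and their difference is the gravitational anomaly $\Delta$. For spacelike warping they are independent of the admissible local boundary term, and they reproduce the black hole entropy. In particular, both central charges conjectured for TMG in \cite{ALPSS}, and both proposed for NMG in \cite{CZZZ}, now follow from the algebra of surface charges.

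These results do not establish a quantum duality, and they have three limitations.

First, the phase space contains black holes and boundary gravitons but no propagating modes. Linearized propagating modes were included in \cite{CGR} in a supergravity setting, in the absence of travelling waves. We have not done this for the massive graviton.

Second, Statement~III concerns boundary terms on the phase space (\ref{ps1})--(\ref{ps2}). It does not classify boundary conditions, and the Virasoro-Kac-Moody boundary conditions remain a different consistent choice.

Third, (\ref{LLdef}) gives $\int\cL_L\,d\phi=\int(\sigma+\frac14f'^2)f^{-2}d\phi$, which is positive for $\sigma=1$. The conformal vacuum $\cL_L=-\frac14$ is therefore not a real metric of the spacelike phase space. A similar difficulty with the vacuum is known in the warped CFT description \cite{DHH}. Equation (\ref{Cardy}) is an identity between classical quantities, and reading it as a count of states requires an assumption about that vacuum.

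\appendix
\section{Evaluation of the Chern-Simons forms}\label{sa}

In the frame $\theta$ the connection $\cA_L$ vanishes, and an invariant tensor $C$ is a constant linear map $X\mapsto C_X$ into endomorphisms. The Maurer-Cartan equation gives
\begin{equation}\label{Tform}
\mathcal T(C)(X_1,X_2,X_3)=2\,\tr\big(C_{X_1}[C_{X_2},C_{X_3}]\big)-\sum_{\rm cyclic}\tr\big(C_{X_1}C_{[X_2,X_3]}\big).
\end{equation}
We evaluate this on $(E_0,E_+,E_-)$, where $\hat\epsilon=\frac12$. For $C_R=\ad\theta$ the result is $16-24=-8$, so $\mathcal T(C_R)=-16\hat\epsilon$.

For $C_g$, note that $K$ is a Killing vector of $\hat g$ with constant norm. The Christoffel symbols of $g$ and $\hat g$ then differ by $b(\Kf_\mu\hat\nabla_\nu K^\alpha+\Kf_\nu\hat\nabla_\mu K^\alpha)$. Since $\hat\nabla_XK=\frac12[X,n]$,
\begin{equation}
(C_g)_{X_1}X_2=\tfrac12[X_1,X_2]+\tfrac b2\big(\langle n,X_2\rangle[X_1,n]+\langle n,X_1\rangle[X_2,n]\big).
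\end{equation}
Thus $\mathcal T(C_g)/\hat\epsilon$ is a conjugation-invariant polynomial in $b\,n\otimes n$, and so a polynomial in $b\langle n,n\rangle=w-1$. It is enough to compute it for $n=E_0$, where $b=w-1$.

Write $C_0,C_\pm$ for the values of $C_g$ on $E_0,E_\pm$. The nonzero entries are
\[
C_0E_\pm=\pm(1-b)E_\pm,\qquad C_\pm E_0=\mp(1+b)E_\pm,\qquad C_\pm E_\mp=\pm\tfrac12E_0 .
\]
They give
\[
\tr\,C_0^2=2(1-b)^2,\qquad\tr(C_+C_-)=1+b,\qquad\tr\big(C_0[C_+,C_-]\big)=1-b^2 .
\]
Then (\ref{Tform}) equals $2(1-b^2)-2(1-b)^2-4(1+b)=-4(1+b^2)$. Hence $\mathcal T(C_g)=-8[1+(w-1)^2]\hat\epsilon$, which completes the proof of (\ref{T}).

\end{document}
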